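# Josephson dynamics of ultracold bosons across the self-trapping transition: analytical results with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the population imbalance of $N$ bosons in the two-mode Bose-Hubbard model after a tilt is suddenly removed. For any fixed scaled interaction and any initial imbalance off the separatrix, we derive a closed formula for the oscillations, their collapse, and all full and fractional revivals. It covers plasma oscillations and self-trapping, needs no expansion in energy or interaction, and has a proven error $O(N^{-1/2}+tN^{-3/2})$. Generically, no revival survives on any longer time scale polynomial in $N$. We further prove that the time-averaged self-trapped imbalance decays as an error function of $\ln t$. At the self-trapping transition, the Gaussian collapse is replaced by a train of echoes with explicit, parameter-free shapes.

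## I. Introduction

A condensate in a double well is one of the simplest interacting systems whose dynamics departs visibly from mean-field theory. That theory predicts plasma oscillations and self-trapping [1,2], and both have been observed [3]. At finite particle number, however, the oscillations collapse and revive [4], and self-trapping is eventually destroyed by tunneling.

The semiclassical spectrum of this system is well understood [5–7], but less is known analytically about the dynamics. Simon and Strunz [8] combined a WKB spectrum, the reflection principle and Poisson summation into a formula for the imbalance. It uses three terms of a low-energy series and applies to plasma oscillations only. Veksler and Fishman [9] obtained a formula to second order in the interaction. Neither work bounds the error. Revivals of the return probability, which involves no matrix elements of an observable, are analyzed in [10,11].

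Mathew and Tiesinga [12] treated a condensate prepared at the unstable fixed point in the truncated Wigner approximation, and found corrections of order $1/\ln N$. Tunnel splittings of self-trapped states were calculated in [13]. Recently, Bardin, Minguzzi and Salasnich [14] proved that self-trapping breaks down at every finite $N$ and studied the transition numerically. Their theorem gives no decay law.

The aim of this article is to describe the imbalance in all these situations by explicit formulae with controlled errors. The Hamiltonian is

$$H_{BH}=-T(a_1^\dagger a_2+a_2^\dagger a_1)+U\sum_{i=1,2}a_i^{\dagger2}a_i^2+\delta(n_1-n_2).\tag1$$

We put $h=2/(N+1)$ and rescale the Schwinger spin operators to $(X,Y,Z)=h(J_x,J_y,J_z)$, where $J_z=(n_1-n_2)/2$. Then $[X,Y]=ihZ$ cyclically, and $X^2+Y^2+Z^2=1-h^2/4$. For $\delta=0$ one has $H_{BH}=(2T/h)H+\text{const}$, with

$$H=\tfrac12\Lambda Z^2-X,\qquad \Lambda=U(N+1)/T>0.\tag2$$

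Time is measured in units of $1/(2T)$, and the imbalance is $z(t)=\langle\psi_0|e^{iHt/h}Ze^{-iHt/h}|\psi_0\rangle$.

As in [3,8], $\psi_0$ is the ground state of a tilted well. We allow any scaled interaction $\Lambda_0\ge0$ during the preparation. The tilt is parametrized by $-\delta/T=\Lambda_0z_0+z_0/x_0$, where $x_0=\sqrt{1-z_0^2}$. Thus $\psi_0$ is the real, nondegenerate ground state of

$$H_0=-(x_0X+z_0Z)+\tfrac12\Lambda_0x_0(Z-z_0)^2,\qquad 0<z_0\le1.\tag3$$

The protocol of [8] is $\Lambda_0=\Lambda$. Coherent states correspond to $\Lambda_0=0$, and $z_0=1$ puts all particles in one well, as in [9]. The energy of $\psi_0$ will turn out to be centered at $\bar E$ with width $v\sqrt h$, where

$$\bar E=\tfrac12\Lambda z_0^2-x_0,\qquad v^2=\frac{z_0^2(1+\Lambda x_0)^2}{2\alpha},\qquad \alpha=\sqrt{1+\Lambda_0x_0^3}.\tag4$$

There are three regimes: plasma oscillations ($\bar E<1$), self-trapping ($\bar E>1$), and the transition region $\bar E-1=O(\sqrt h)$.

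Throughout, $N\to\infty$ at fixed $\Lambda$ and $\Lambda_0$. Except in the transition region, $z_0$ is fixed too, with $\bar E\ne1$. The positive constants $C,c$, and those implied by $O(\cdot)$, are independent of $N$, of $t$ and of the level index. We write $O(h^\infty)$ for terms smaller than every power of $h$, and $a\asymp b$ if $cb\le a\le Cb$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

We first collect known facts about the classical motion and the spectrum. We then derive exact relations for the eigenstates and the initial state, from which overlaps and matrix elements follow. These lead to our main results: Eqs. (28) and (30) for collapse and revivals, Eq. (31) for the decay of self-trapping, and Eq. (34) for the transition. Finally we compare with earlier formulae and discuss the time scales.

## II. Semiclassical description

On a classical orbit of energy $E$ one has $x=q(z)$, $y^2=Q(z)$, $\dot z=-y$ and $\dot y=W(z)$, where

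$$q=\tfrac12\Lambda z^2-E,\qquad Q=1-z^2-q^2,\qquad W=z(1+\Lambda q).\tag5$$

Define

$$R=\sqrt{1+\Lambda^2-2\Lambda E},\qquad z_+^2=1-\frac{(R-1)^2}{\Lambda^2},\qquad \kappa^2=\frac{\Lambda^2z_+^2}{4R}.\tag6$$

At $E=\bar E$ these reduce to $R=1+\Lambda x_0$ and $z_+=z_0$.

The orbit starting at the turning point $z_+$ is an elliptic function [2], whose Fourier series $z_{\rm cl}(t;E)=\sum_{k\in\mathbb Z}a_ke^{ik\omega t}$ is standard [15]. For $E<1$,

$$z_{\rm cl}=z_+\,\mathrm{cn}(\sqrt R\,t,\kappa),\qquad \omega=\frac{\pi\sqrt R}{2\mathbf K},\qquad a_k=\frac{2\omega}{\Lambda}\,\mathrm{sech}\frac{k\pi\mathbf K'}{2\mathbf K}\quad(k\text{ odd}),\tag7$$

and $a_k=0$ for even $k$. For $E>1$,

$$z_{\rm cl}=z_+\,\mathrm{dn}(\kappa\sqrt R\,t,1/\kappa),\qquad \omega=\frac{\pi\Lambda z_+}{2\mathbf K},\qquad a_k=\frac{\omega}{\Lambda}\,\mathrm{sech}\frac{k\pi\mathbf K'}{\mathbf K}.\tag8$$

The complete elliptic integrals $\mathbf K,\mathbf E$ have modulus $\min(\kappa,1/\kappa)$, and $\mathbf K'$ is the complementary integral.

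Equivalently, $\omega$ is the arithmetic-geometric mean of two numbers $b_1,b_2$. For $E<1$ they are given by $b_1^2=R$ and $4b_2^2=(R+1)^2-\Lambda^2$. For $E>1$ they are given by $b_{1,2}^2=\Lambda^2-(R\mp1)^2$. Differentiation with respect to $E$ gives

$$\frac{\omega'}{\omega}=-\frac\Lambda R\big[(1-\vartheta)\,\partial_R\ln b_1+\vartheta\,\partial_R\ln b_2\big],\qquad \vartheta=\frac{b_1^2\mathbf E/\mathbf K-b_2^2}{b_1^2-b_2^2}\in(0,1).\tag9$$

Since $R\ge1$ at $\bar E$, we have $\omega'(\bar E)<0$ for plasma oscillations and $\omega'(\bar E)>0$ for self-trapping.

### A. Energy spectrum

We use the known mapping of a spin onto a particle in a potential [16]. Let $l=N/2$. To a vector with components $\phi(j)$ in the $J_z$ basis we assign

$$\Psi(\xi)=e^{-\cosh\xi/(\Lambda h)}\sum_{j=-l}^{l}\frac{(-1)^{l-j}\phi(j)\,e^{j\xi}}{\sqrt{(l-j)!\,(l+j)!}}.$$

On the sum, $J_z$ acts as $\partial_\xi$ and $J_x$ as $\sinh\xi\,\partial_\xi-l\cosh\xi$. Hence $-H$ acts on $\Psi$ as

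$$-\frac{\Lambda h^2}{2}\,\partial_\xi^2+\frac{\sinh^2\xi}{2\Lambda}-\cosh\xi.\tag{10}$$

Each $\Psi$ is square integrable and has at most $N$ zeros. By Sturm's theorem, the spectrum of $-H$ consists exactly of the lowest $N+1$ levels of (10).

At energy $-E$, the allowed region of (10) is one interval for $E<1$ and two mirror intervals for $E>1$. Integrating over one interval, we define

$$I(E)=-\frac1{\pi\Lambda}\int\sqrt{R^2-(\cosh\xi-\Lambda)^2}\;d\xi,\qquad \frac{dI}{dE}=\frac1\omega.\tag{11}$$

The second equality follows on substituting $w=\cosh\xi$, which gives a complete elliptic integral with branch points $\pm1$ and $\Lambda\pm R$.

We quote two theorems on one-dimensional Schrödinger operators. Both hold uniformly on compact intervals of noncritical energies.

The first is the Bohr-Sommerfeld rule to all orders [17]. Counted with multiplicity and up to $O(h^\infty)$, the spectrum consists of one sequence

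$$E_n=\mathcal E_h\big(h(n+\tfrac12)\big),\qquad n\in\mathbb Z,\tag{12}$$

for each allowed interval. Here $\mathcal E_h$ is smooth and differs from the inverse function of $I$ by $O(h^2)$, together with all derivatives. The growth of the potential at infinity is immaterial, since changes in the forbidden region shift these levels by $O(h^\infty)$.

For $E>1$ the levels therefore form doublets $E_n^\pm$ of even and odd parity. The second theorem is the Landau-Lifshitz formula for their splitting, proved for symmetric analytic double wells in [18]. We need only

$$|E_n^+-E_n^-|\asymp h\,e^{-S(E_n)/h},\qquad S(E)=\frac1\Lambda\int_{\cosh\xi<\Lambda-R}\sqrt{(\Lambda-\cosh\xi)^2-R^2}\;d\xi.\tag{13}$$

The same substitution gives $S'=4\mathbf K'/(\Lambda z_+)>0$. For $E<1$ we let both $E_n^\pm$ denote the single exact eigenvalue.

## III. Exact quantum relations

### A. Eigenstates

For any function $f$ put $\mathsf Mf=[f(z+h)+f(z-h)]/2$ and $\nabla f=[f(z+h)-f(z-h)]/(2h)$. In operator expressions, functions are evaluated at $Z$. Since $X\pm iY$ shift $Z$ by $\pm h$,

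$$Xf=(\mathsf Mf)X-ih(\nabla f)Y,\qquad Yf=(\mathsf Mf)Y+ih(\nabla f)X.\tag{14}$$

Let $H\phi=E\phi$, that is, $X\phi=q\phi$. Using (14), $[X,Y]=ihZ$ and the Casimir relation, we get

$$XY\phi=(q+\tfrac12\Lambda h^2)Y\phi+ihW\phi,\qquad Y^2\phi=Q_h\phi+ih\Lambda ZY\phi,\tag{15}$$

where $Q_h=Q-h^2(1+2\Lambda q)/4$. Because $H-E=q-X$, it follows that for arbitrary $f,g$

$$\begin{aligned}\tfrac ih(H-E)(f+gY)\phi&=(\tilde f+\tilde gY)\phi,\\ \tilde f&=W\,\mathsf Mg-Q_h\nabla g-\tfrac ih\,q\,(\mathsf Mf-f),\\ \tilde g&=-\nabla f-\tfrac ih\,q\,(\mathsf Mg-g)-ih\Lambda\big(\tfrac12\mathsf Mg+z\nabla g\big).\end{aligned}\tag{16}$$

This identity is our main tool. Its classical counterpart is the time derivative $\dot f+\dot gy$ of $f+gy$ along the orbit, where

$$\dot f=Wg-Qg',\qquad \dot g=-f'.\tag{17}$$

For smooth $f,g$, Taylor's theorem shows that $\tilde f-\dot f$ and $\tilde g-\dot g$ are $O(h)$ together with all derivatives.

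We also need decay in the forbidden region. With $z=hj$, the eigenvalue equation reads

$$2q(z)\phi(j)=\sum_\pm\sqrt{1-(z\pm h/2)^2}\;\phi(j\pm1).$$

By concavity of $\sqrt{1-z^2}$, this implies $|\phi(j)|\le(1+Q/q^2)^{1/2}\max_\pm|\phi(j\pm1)|$. Iteration gives, for normalized $\phi$,

$$|\phi(j)|\le Ce^{-c\epsilon d/h}\qquad\text{if }Q\le-\epsilon\text{ within distance }d\text{ of }hj.\tag{18}$$

### B. Initial state

Introduce $X'=x_0X+z_0Z=1-h(\mathcal N+\frac12)$ and $Z'=x_0Z-z_0X$. The operator $\mathcal N$ has eigenvalues $m=0,\dots,N$, and

$$Z-z_0=x_0Z'-z_0h(\mathcal N+\tfrac12),\qquad X-x_0=-z_0Z'-x_0h(\mathcal N+\tfrac12).\tag{19}$$

In the eigenbasis of $\mathcal N$, the three operators $X-x_0$, $Y$ and $Z-z_0$ are tridiagonal, with entries $O(\sqrt{h(m+1)})$.

Up to a constant, $H_0/h$ equals $\mathcal A=\mathcal N+\Lambda_0x_0(Z-z_0)^2/(2h)$. This matrix is pentadiagonal with entries $O(m+1)$, and $\mathcal A\ge\mathcal N$. The trial state $m=0$ shows that its lowest eigenvalue $a$ is bounded. For the weight $w=(\mathcal N+1)^{p/2}$, the eigenvalue equation gives

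$$\langle w\psi_0|(\mathcal A-a)w\psi_0\rangle=-\tfrac12\sum_{m,m'}(w_m-w_{m'})^2\,\psi_0^*(m)\mathcal A_{mm'}\psi_0(m')\le C_p\langle(\mathcal N+1)^{p-1}\rangle.$$

Thus $\langle(\mathcal N+1)^{p+1}\rangle\le C_p\langle(\mathcal N+1)^p\rangle$, and all moments of $\mathcal N$ are bounded. For every product $\Pi_p$ of $p$ factors chosen from $X-x_0$, $Y$, $Z-z_0$ and $H-\bar E$, we conclude that

$$\|\Pi_p\psi_0\|=O(h^{p/2}).\tag{20}$$

The last factor is allowed because it is a polynomial in the others without constant term.

Next we compute

$$\tfrac1h[H_0,Z']=iY-\tfrac i2\Lambda_0x_0z_0\{Z-z_0,Y\},\qquad \tfrac1h[H_0,Y]=-iZ'-\tfrac i2\Lambda_0x_0\{Z-z_0,X\}.$$

For $B=\alpha Z'-iY$, Eqs. (19) and (20) then give $(\mathcal A-a+\alpha)B\psi_0=O(h)$. Since $\mathcal A\ge a$, we obtain $B\psi_0=O(h)$. They also give $(H-\bar E)\psi_0=z_0RZ'\psi_0+O(h)$. Therefore, in norm,

$$(Z-z_0)\psi_0=\frac{x_0}{z_0R}(H-\bar E)\psi_0+O(h),\qquad iY\psi_0=\frac{z_0R}{2v^2}(H-\bar E)\psi_0+O(h).\tag{21}$$

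These estimates are uniform for $z_0$ bounded away from zero.

## IV. Semiclassical dynamics of the population imbalance

In Secs. IV A–E, classical quantities without an argument are taken at $\bar E\neq1$. Let $\mathcal I$ be the set of $n$ for which $E_n$ lies in a small fixed interval around $\bar E$.

For $\bar E<1$, let $\phi_n$ be the real normalized eigenvectors. For $\bar E>1$ we have $Q(0)<0$. By (18), the odd vector $\mathrm{sgn}(Z)\phi_n^+$ then solves the eigenvalue equation up to $O(h^\infty)$. The odd levels are at least $ch$ apart, so this vector equals $\phi_n^-+O(h^\infty)$ for a suitable choice of sign. We set $\phi_n=(\phi_n^++\phi_n^-)/\sqrt2$, which is $O(h^\infty)$ on $z\le0$.

In both cases (16) holds for $\phi_n$ with $E=E_n$, up to $O(h^\infty)$. Such errors are omitted below.

### A. Ladder operators

Put $D_n=(H-E_n)/h$. We call a family of vectors $r_n$ *banded* if $\|D_n^pr_n\|\le C_p$ for all $p\ge0$. Iterating (16) shows that $(f_n+g_nY)\phi_n$ is banded whenever $f_n,g_n$ and their derivatives are bounded uniformly in $n$ and $h$.

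For a banded family, any vector $\psi$ and $b=0,1,2$, we have

$$\sum_{n\in\mathcal I}(E_n-\bar E)^{2b}\,|\langle\psi|r_n\rangle|^2\le C\,\big\|(|H-\bar E|+h)^b\psi\big\|^2.\tag{22}$$

To see this, note that $|\langle\psi|r_n\rangle|\le C\|(1+|D_n|)^{-b-1}\psi\|$. For every real $E$ one has $|E_n-\bar E|\le(|E-\bar E|+h)(1+|E-E_n|/h)$ and $\sum_n(1+|E-E_n|/h)^{-2}\le C$. The spectral theorem gives (22). The dual of the case $b=0$ is $\|\sum_n\beta_nr_n\|\le C\|\beta\|$, where sequences carry the $\ell^2$ norm.

The orbit $z_{\rm cl}$ is an even analytic function of $\theta=\omega t$, monotonic between nondegenerate turning points. It is therefore an analytic function of $\cos\theta$ with positive derivative on $[-1,1]$. Inverting it, we write

$$\cos\theta=F(z,E),\qquad \sin\theta=y\,G(z,E),\qquad G=\partial_zF/\omega(E).$$

The functions $F,G$ are analytic in a fixed neighborhood of the allowed $z$ interval. There they satisfy $F^2+QG^2=1$, and the derivative (17) multiplies $F\pm iGy$ by $\pm i\omega(E)$. We extend them smoothly, keeping $\partial_zF>0$. By (18), the choice of extension is irrelevant.

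Consider the real vectors $u_n^\pm=[F(Z,E_n)\pm iG(Z,E_n)Y]\phi_n$. Equations (14) and (15) give

$$\|u_n^\pm\|^2=\langle\phi_n|F^2+QG^2|\phi_n\rangle+O(h)=1+O(h).$$

By (12), $D_{n\pm1}=D_n\mp\omega(E_n)+O(h)$. Hence, by (16), $D_{n\pm1}u_n^\pm$ is $h$ times a banded family. All other levels are at least $ch$ away from $E_{n\pm1}$, and in the self-trapped case $u_n^\pm$ does not overlap with the mirror state. Consequently, up to sign,

$$u_n^\pm=\phi_{n\pm1}+h\,r_n^\pm,\qquad r_n^\pm\text{ banded}.\tag{23}$$

We choose the signs of the $\phi_n$ successively so that (23) holds for $u_n^+$. It then holds for $u_n^-$ as well, because $\langle\phi_{n-1}|u_n^-\rangle=\langle u_{n-1}^+|\phi_n\rangle+O(h)$.

### B. Overlap coefficients

Let $c_n=\langle\phi_n|\psi_0\rangle$. By (14), $[Y,G]\phi_n$ is $h$ times a banded family. Equations (22) and (23) therefore give

$$c_{n+1}=\langle\psi_0|F(Z,E_n)\phi_n\rangle-\langle iY\psi_0|G(Z,E_n)\phi_n\rangle+O(h),$$

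with the error measured in $\ell^2(\mathcal I)$.

At the turning point, $\ddot z=-z_0R$ and $dz_+/dE=x_0/(z_0R)$. The Taylor expansions about $(z_0,\bar E)$ thus begin with

$$F=1+\frac{\omega^2}{z_0R}\Big[z-z_0-\frac{x_0}{z_0R}(E-\bar E)\Big]+\dots,\qquad G=\frac{\omega}{z_0R}+\dots$$

The remainders contribute terms $(E_n-\bar E)^b\langle\Pi_{2-b}\psi_0|r_n\rangle$ with banded $r_n$. By (20) and (22), these are $O(h)$ in $\ell^2$. The square bracket contributes $O(h)$ by the first relation in (21). The second relation then gives

$$c_{n+1}=\Big[1-\frac{\omega}{2v^2}(E_n-\bar E)\Big]c_n+O(h).$$

We compare this with the Gaussian

$$\gamma_n=\frac{e^{-(n-\bar n)^2/4\sigma^2}}{(2\pi\sigma^2)^{1/4}},\qquad \sigma=\frac{v}{\omega\sqrt h},\qquad \bar n=\frac{I(\bar E)}h-\frac12.\tag{24}$$

By (12), $\gamma_{n+1}/\gamma_n$ differs from the last square bracket by $O(h+(E_n-\bar E)^2)$. Using (20) again, we find $c_{n+1}=(\gamma_{n+1}/\gamma_n)c_n+\rho_n$ with $\|\rho\|=O(h)$.

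We solve this recursion outwards from the integer $n_0$ nearest to $\bar n$. For $n>n_0$,

$$c_n-\frac{c_{n_0}}{\gamma_{n_0}}\gamma_n=\sum_{m=n_0}^{n-1}\frac{\gamma_n}{\gamma_{m+1}}\,\rho_m.$$

For $n<n_0$ the sum is replaced by $-\sum_{m=n}^{n_0-1}$. In both cases $\gamma_n/\gamma_{m+1}\le Ce^{-(n-m-1)^2/4\sigma^2}$. Young's inequality bounds the $\ell^2$ norm of the right-hand side by $C\sigma\|\rho\|=O(\sqrt h)$.

By (20), the weight of $\psi_0$ outside the span of the $\phi_n$ is $O(h^\infty)$. Normalization then fixes the prefactor, and up to an overall sign

$$\Big\|\psi_0-\sum_{n\in\mathcal I}\gamma_n\phi_n\Big\|=O(\sqrt h).\tag{25}$$

This norm estimate replaces the reflection principle. Time evolution preserves it.

### C. Matrix elements

For a sequence $\beta$ on $\mathbb Z$, define

$$\mathcal U\beta=\sum_{n\in\mathcal I}\beta_n\phi_n,\qquad(\mathsf C\beta)_n=\tfrac12(\beta_{n+1}+\beta_{n-1}),\qquad\|\beta\|_*=\|\beta\|+\|(n-\bar n)\beta\|.$$

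Let $F_0=F(\cdot,\bar E)$. We add the two relations (23) and use that $F_0-F(\cdot,E_n)$ is $E_n-\bar E$ times a smooth function. The dual of (22) gives

$$\|(F_0(Z)\,\mathcal U-\mathcal U\mathsf C)\beta\|\le Ch\|\beta\|_*.$$

The terms from the ends of $\mathcal I$ obey this bound too, since $h|n-\bar n|\ge c$ there.

As $\|e^{is\mathsf C}\beta\|_*\le(1+|s|)\|\beta\|_*$, Duhamel's formula yields

$$\|(e^{isF_0(Z)}\mathcal U-\mathcal Ue^{is\mathsf C})\beta\|\le Ch(1+s^2)\|\beta\|_*.$$

Choose a smooth, compactly supported function $\zeta$ with $\zeta(F_0(z))=z$ for $|z|\le1$, and integrate over $s$ against its Fourier transform. Since $\zeta(\cos\theta)=z_{\rm cl}$, the operator $\zeta(\mathsf C)$ is convolution with the sequence $a_k$. We obtain

$$\|Z\,\mathcal U\beta-\mathcal U(a*\beta)\|\le Ch\|\beta\|_*.\tag{26}$$

This is Heisenberg's correspondence rule, with an error bound and in the same sign convention as (25).

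### D. Population imbalance

We apply (26) to $\beta_n=\gamma_ne^{-iE_n^-t/h}$, for which $\|\beta\|_*=O(h^{-1/2})$ at all times. In the self-trapped case $Z$ connects only opposite parities, and $\langle\phi_m^+|Z|\phi_n^-\rangle=\langle\phi_m|Z|\phi_n\rangle+O(h^\infty)$. Together with (25), this gives in both regimes

$$z(t)=\sum_ka_k\sum_{n,\,n+k\in\mathcal I}\gamma_n\gamma_{n+k}\cos\frac{(E^+_{n+k}-E^-_n)\,t}{h}+O(\sqrt h),\tag{27}$$

*uniformly for all real $t$*.

Put $u=n-\bar n+k/2$ and $\omega_r=d^r\omega/dI^r$. Then $\gamma_n\gamma_{n+k}=\sigma^{-1}\varphi(u/\sigma)\,e^{-k^2/8\sigma^2}$. Expanding (12) about the midpoint of the two levels gives

$$\frac{E^+_{n+k}-E^-_n}{h}=k\big(\omega+\omega_1hu+\tfrac12\omega_2h^2u^2\big)+O\big(|k|h^3|u|^3+|k|^3h^2\big)+O(h^\infty).$$

The $a_k$ decay exponentially and $\sigma\asymp h^{-1/2}$. Dropping the remainder therefore changes (27) by $O(h^{3/2}|t|)$. Dropping the factor $e^{-k^2/8\sigma^2}$ and extending the sum to all integers costs $O(h)$.

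As in [8,19], we now use Poisson summation, here in the form

$$\sum_nf(u)=\sum_m(-1)^{km}e^{-2\pi im\bar n}\int f(u)\,e^{-2\pi imu}\,du.$$

The integrals are Gaussian, and we arrive at our first main result:

$$\boxed{\begin{aligned}z(t)=a_0&+2\,\mathrm{Re}\sum_{k\ge1}\frac{a_k\,e^{ik\omega t}}{\sqrt{1-ik\Sigma t}}\sum_{m\in\mathbb Z}(-1)^{km}e^{-2\pi im\bar n}\exp\left[-\frac{(kt-mT_{\rm rev})^2}{2T_{\rm col}^2(1-ik\Sigma t)}\right]\\&+O\big(h^{1/2}+h^{3/2}|t|\big).\end{aligned}}\tag{28}$$

The square root is the principal one, and

$$T_{\rm col}=\frac1{v\sqrt h\,|\omega'|},\qquad T_{\rm rev}=\frac{2\pi}{h\,\omega\omega'},\qquad \Sigma=hv^2\Big(\omega''+\frac{\omega'^2}{\omega}\Big).\tag{29}$$

Note that $T_{\rm rev}$ carries the sign of $\omega'$. Equation (28) holds for every $\Lambda>0$, $\Lambda_0\ge0$ and $0<z_0\le1$ with $\bar E\ne1$. Its error is $O(N^{-1/2})$ through any fixed number of revivals, and it tends to zero for all $t=o(N^{3/2})$.

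### E. Long times and the decay of self-trapping

Equation (27) also controls later times. Suppose first that $\omega_r\ne0$ for all $r\ge2$. This excludes at most countably many $z_0$. Indeed, $\omega(I)$ is analytic, and it cannot be a polynomial, since $\mathbf K$ would then be an algebraic function.

We use van der Corput's estimate [20]. If $|\Theta^{(r)}|\asymp\mu$ on an interval of length $\ell\ge1$, then the sum over its integers satisfies

$$\Big|\sum_ne^{i\Theta(n)}\Big|\le C\big(\ell\,\mu^{1/(2^r-2)}+\ell^{1-2^{2-r}}\mu^{-1/(2^r-2)}\big).$$

For polynomially bounded $t$ we may replace $E_n^\pm$ by (12) in (27). For fixed $k\ne0$ and $|n-\bar n|\le M\sigma$, the phase then has $\mu=th^r$. We take $r=2$ for $h^{-1}\ll t\le h^{-7/4}$, and $r\ge3$ for $h^{5/4-r}\le t\le h^{1/4-r}$. In each case the bound is $o(\sigma)$. We sum by parts against the Gaussian weights, let $M\to\infty$, and sum over $k$. This proves

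$$z(t)\to a_0\qquad\text{if }t/N\to\infty\text{ and }t\le N^p\text{ for some fixed }p.\tag{30}$$

Now let $\bar E>1$, with no condition on the $\omega_r$. Consider the running average $z_{\rm av}(t)=t^{-1}\int_0^tz(t')\,dt'$. In (27), the terms with $k\ne0$ have frequencies of at least $c|k|$ and average to $O(1/t)$. Hence

$$z_{\rm av}(t)=a_0\sum_{n\in\mathcal I}\gamma_n^2\,\frac{\sin\Delta_nt}{\Delta_nt}+O(\sqrt h+1/t),\qquad\Delta_n=|E_n^+-E_n^-|/h.$$

By (13), the quotient differs from the indicator of $S(E_n)>h\ln t$ by at most $Ce^{-|S(E_n)/h-\ln t|}$. The numbers $S(E_n)/h$ increase in steps of at least $c$, and $\gamma_n^2\le C\sqrt h$. Replacing the quotient by the indicator therefore costs $O(\sqrt h)$. So does replacing the sum by an integral over $s=(n-\bar n)/\sigma$.

The integral is $\Phi(-s_*)$, where $s_*$ is the threshold of the indicator. By (12),

$$\frac{h\ln t-S}{S'v\sqrt h}=s_*+O\big(\sqrt h\,(1+s_*^2)\big).$$

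Since the energy window is small, this correction changes $\Phi$ by $O(\sqrt h)$. If the threshold lies outside the window, both expressions are within $O(h^\infty)$ of the same value, 0 or 1. With $a_0=\omega/\Lambda$ we obtain our second main result, valid for all $t\ge1$:

$$\boxed{z_{\rm av}(t)=\frac\omega\Lambda\,\Phi\!\left(\frac{S-h\ln t}{S'\,v\sqrt h}\right)+O\big(h^{1/2}+t^{-1}\big).}\tag{31}$$

### F. The self-trapping transition

For $\Lambda\ge2$ the initial state reaches the separatrix at $z_0=z_c=2\lambda/\Lambda$, where $\lambda=\sqrt{\Lambda-1}$. We define

$$\eta=\frac{E-1}{v\sqrt h},\qquad \eta_0=\frac{\bar E-1}{v\sqrt h},\qquad L=\ln\frac{32\lambda^4}{\Lambda^2v\sqrt h}=\tfrac12\ln N+O(1).\tag{32}$$

Let $z_0$ depend on $N$ so that $\eta_0$ stays bounded, and let $0\le t\le h^{-1/16}$.

The rule (12) is not available here, but the identity (16) is. Call an energy *regular* if $\epsilon=|E-1|$ satisfies $h^{5/8}\le\epsilon\le\sqrt h\ln(1/h)$. Appendix A shows that the distribution function of $\eta$ in $\psi_0$ is $\Phi(\eta-\eta_0)+O(h^{1/4})$. The levels that are not regular thus have total weight $O(h^{1/8})$. Appendix B shows that

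$$z(t)=\sum_{E\ \rm regular}|\langle\phi_E|\psi_0\rangle|^2\,z_{\rm cl}(t;E)+O\big((1+t)h^{1/16}\big),\tag{33}$$

where $\phi_E$ are the exact eigenvectors.

As in [12], we view an orbit near the separatrix as a train of pulses. For modulus $\kappa<1$ one has exactly [15]

$$\left.\begin{matrix}\mathrm{dn}(u,\kappa)\\ \kappa\,\mathrm{cn}(u,\kappa)\end{matrix}\right\}=\frac{\pi}{2\mathbf K'}\sum_{p\in\mathbb Z}(\pm1)^p\,\mathrm{sech}\frac{\pi(u-2p\mathbf K)}{2\mathbf K'}.$$

From (6), $|1-\kappa^2|=\Lambda^2\epsilon/(2\lambda^4)+O(\epsilon^2)$, so that $2\mathbf K=L-\ln|\eta|+O(\epsilon\ln(1/\epsilon))$. Up to $O(\epsilon)$ we also have $\mathbf K'=\pi/2$, $\sqrt R=\lambda$ and $z_+=z_c$. The pulses with $p<0$ or $p>1+\lambda t$ add up to $O(\sqrt\epsilon)$. In each remaining pulse, these replacements shift the argument by $O((1+t)\epsilon\ln(1/\epsilon))$. For regular $E$ this gives

$$z_{\rm cl}(t;E)=z_c\sum_{0\le p\le1+\lambda t}(\mathrm{sgn}\,\eta)^p\,\mathrm{sech}\big(\lambda t-pL+p\ln|\eta|\big)+O(h^{1/8}).$$

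Each term has uniformly bounded variation in $\eta$. Replacing the weights in (33) by the normal density thus costs $O(h^{1/4})$ per term. Restoring the excluded values of $\eta$ costs $O(h^{1/8})$ per term. This proves our third main result:

$$\boxed{\begin{aligned}z(t)&=z_c\sum_{0\le p\le1+\lambda t}\mathcal F_p(\lambda t-pL)+O\big((1+t)h^{1/16}\big),\\ \mathcal F_p(u)&=\int_{-\infty}^{\infty}\frac{(\mathrm{sgn}\,\eta)^p\,\varphi(\eta-\eta_0)}{\cosh(u+p\ln|\eta|)}\,d\eta.\end{aligned}}\tag{34}$$

The echo shapes $\mathcal F_p$ depend only on the scaled distance $\eta_0$ from the transition. The error vanishes for $t=o(N^{1/16})$, which is asymptotically far beyond the Ehrenfest time $O(\ln N)$.

## V. Comparison with earlier results

Let $g=\Lambda(\bar E+1)/[4(1+\Lambda)]$ be the expansion parameter of [8]. Expanding (7) gives

$$\frac{\omega}{\sqrt{1+\Lambda}}=1-2\,\frac{1+\Lambda/4}{1+\Lambda}\,g-5\,\frac{1+\Lambda/5+\Lambda^2/16}{(1+\Lambda)^2}\,g^2+O(g^3).$$

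The frequency of Simon and Strunz is exactly this quadratic Taylor polynomial. The omitted remainder does not decrease with $N$. Their formula therefore generically drifts out of phase after a time independent of $N$, whereas the collapse takes a time of order $\sqrt N$.

Equation (28) removes this error. It also supplies the amplitudes of all harmonics, which appear in [8] as unevaluated matrix elements. The use of $N+1$ in (2) and the factor $(-1)^{km}$ are both needed, since each changes the phase of a revival at order one.

The values $\Lambda=25$ and $z_0=0.3$ are quoted in [8] as typical of experiments. Inserting them into the two sets of formulae at large $N$ gives:

| | Ref. [8] | Eqs. (7), (9), (29) |
|---|---|---|
| Frequency in units of $2T$ | 4.16 | 4.09 |
| Revival time in units of $\pi/U$ | 3.10 | 2.66 |

In the Rabi limit, (7) gives $\omega=1-\Lambda E/2+\Lambda^2(3-5E^2)/16+O(\Lambda^3)$. The revival time then tends to $\pi/U$ in the original units. For $z_0=1$ we find $\Sigma T_{\rm rev}\simeq3\pi\Lambda/4$. The $m$th revival is thus reduced by $(1+9\pi^2m^2\Lambda^2/16)^{-1/4}$, which is the factor obtained perturbatively by Veksler and Fishman [9].

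## VI. Discussion

### A. Collapse

Off the separatrix, the $k$th harmonic collapses as a Gaussian on the time scale $T_{\rm col}/k\propto\sqrt N$. At the transition the behavior is different. For fixed $p$, $u$ and $\eta_0$, Eq. (34) gives

$$z\big((pL+u)/\lambda\big)\to z_c\,\mathcal F_p(u).$$

Indeed, the other $O(L)$ terms are exponentially small in $L$ when $\big|\ln|\eta|\big|\le L/(4p+4)$, and the remaining $\eta$ have exponentially small weight.

For large $p$, we take $u+p\ln|\eta|$ as the integration variable and expand the density to second order. This yields

$$\mathcal F_p(u)=\frac{\pi r}{p}\big[\varphi(r-\eta_0)+(-1)^p\varphi(r+\eta_0)\big]+O(p^{-3}),\qquad r=e^{-u/p}.$$

The echo heights thus decay only as $1/p$. Their widths grow in proportion to $p$, so they merge after a time of order $\ln^2N$. At $\eta_0=0$, the trapped and untrapped halves of the wave packet cancel in every odd echo.

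### B. Revivals

The $k$th harmonic revives at the multiples $m|T_{\rm rev}|/k$, with relative height $(1+m^2A^2)^{-1/4}$. Here

$$A=\Sigma T_{\rm rev}=\frac{2\pi v^2}{\omega}\Big(\frac{\omega''}{\omega'}+\frac{\omega'}{\omega}\Big)$$

is independent of $N$. Even harmonics occur only for self-trapping, so a revival at $|T_{\rm rev}|/2$ distinguishes that regime.

As $\epsilon=|\bar E-1|\to0$, the logarithmic singularity of $\mathbf K$ gives $|A|\asymp\epsilon^{-1}\ln(1/\epsilon)$. The relative revival height therefore vanishes like $[\epsilon/\ln(1/\epsilon)]^{1/2}$ on either side of the transition. Moreover, (30) shows that generically the imbalance has no "super-revivals" of finite height at $t\sim N^2,N^3,\dots$

### C. Onset and lifetime of self-trapping

The pulse train of Sec. IV F has mean $\pi z_c/(L-\ln\eta)$ for $\eta>0$ and mean zero for $\eta<0$. Its running average differs from its mean by $O(1/t)$. Averaging over $\eta$ as in the derivation of (34), we find

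$$z_{\rm av}(t)=\frac{\pi z_c}{L}\,\Phi(\eta_0)+O(L^{-2}),\qquad L^2\le t\le h^{-1/17}.$$

This is the large-$N$ form of the crossover studied numerically in [14]. It has width of order $N^{-1/2}$ in $z_0$ and height $2\pi z_c/\ln N$ to leading order.

Beyond the transition, (31) makes the breakdown proved in [14] quantitative. The averaged imbalance falls to half its plateau value at $\ln t\simeq(N+1)S/2$. The decay extends over a range of $\ln t$ of order $\sqrt N$, so no single tunnel splitting describes it. This statement requires exactly symmetric wells.

## VII. Conclusion

We have derived the population imbalance of the two-mode model, with error bounds, for plasma oscillations, for self-trapping and at the transition between them. The classical orbits and the spectral asymptotics were known. What is new is the uniform-in-time estimate (27), its consequences (28), (30) and (31), and the transition law (34). All rest on the exact identity (16).

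The results are asymptotic at fixed $\Lambda$, and we have not computed the constants in the error terms. The exponent $1/16$ in (34) is not optimized and gives no useful numerical bound at experimental particle numbers. The dynamics inside the transition region beyond $t\sim N^{1/16}$ remains open.

## Appendix A: Energy distribution

We use a differential equation for the characteristic function, in the manner of Stein and Tikhomirov [21]. Let $\Gamma=(H-\bar E)/\sqrt h$ and $\chi(s)=\langle\psi_0|e^{is\Gamma}|\psi_0\rangle$. Inserting (21) on both sides of $\chi'=\frac i2\langle\{\Gamma,e^{is\Gamma}\}\rangle$ gives

$$\chi'(s)=-\frac{v^2}{z_0R\sqrt h}\big\langle[e^{is\Gamma},Y]\big\rangle+O(\sqrt h)=-\frac{v^2}{z_0R}\int_0^s\big\langle e^{i(s-s')\Gamma}\,\dot Y\,e^{is'\Gamma}\big\rangle\,ds'+O(\sqrt h),$$

where $\dot Y=\frac ih[H,Y]=Z+\frac\Lambda2\{Z,X\}$.

By (20), $\|(\dot Y-z_0R)\psi_0\|=O(\sqrt h)$. Also $\|[\Gamma,\dot Y]\|=O(\sqrt h)$. Hence $\chi'=-v^2s\chi+O(\sqrt h\,(1+s^2))$, and integration gives

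$$|\chi(s)-e^{-v^2s^2/2}|\le C\sqrt h\,|s|.$$

Esseen's inequality [22] bounds the difference of the two distribution functions by

$$C\int_0^M|\chi(s)-e^{-v^2s^2/2}|\,\frac{ds}s+\frac CM$$

for any $M>0$. Choosing $M=h^{-1/4}$ gives the bound $O(h^{1/4})$.

## Appendix B: Evolution near the separatrix

Let $\phi$ be a normalized eigenvector with regular energy $E$. Let $\mathsf s,\mathsf c,\mathsf d$ denote sn, cn and dn at $(\sqrt R\,t,\kappa)$; they are real also for $\kappa>1$. By the addition theorem for cn, the orbit through $(z,y)$ has imbalance $f_t(z)+g_t(z)y$ after time $t$, where

$$f_t=\frac{\mathsf c\,z}{\mathcal D},\qquad g_t=-\frac{\mathsf s\,\mathsf d}{\sqrt R\,\mathcal D},\qquad \mathcal D=\mathsf d^2+\frac{\Lambda^2\mathsf s^2z^2}{4R}.$$

The time derivatives of $f_t,g_t$ are given by (17). This holds on the orbit, and hence for all $z$, because both sides are rational functions.

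For $E>1$ the inner turning point is $z_-\asymp\sqrt\epsilon$, and we set $f_t=g_t=0$ for $|z|<z_-/2$. On $|z|\le3z_-/4$ we have $Q\le-c\epsilon$. By (18), $\phi$ and $Y\phi$ are $O(e^{-c\epsilon^{3/2}/h})=O(h^\infty)$ wherever this cutoff has an effect. It therefore causes only negligible errors.

Put $\varrho=(z^2+\epsilon)^{1/2}$. The relation $\mathsf d^2+\kappa^2\mathsf s^2=1$ gives $\mathcal D\ge c(\mathsf d^2+z^2)$ and $\mathsf c^2\le\mathsf d^2+C\epsilon$. For $E<1$ we have $\mathsf d^2\ge1-\kappa^2\ge c\epsilon$. For $E>1$ we have $z^2\ge c\epsilon$ outside the cutoff. In both cases $|\mathsf c|,|\mathsf d|,\varrho\le C\sqrt{\mathcal D}$. Uniformly in $t$, it follows that

$$|\partial_z^rf_t|\le C_r\,\varrho^{-r},\qquad|\partial_z^rg_t|\le C_r\,\varrho^{-r-1}.\tag{B1}$$

We also have $|W|\le C\varrho$, $|Q|\le C\varrho^2$ and $h\ll\varrho$. Comparing (16) with (17) therefore gives

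$$|\tilde f_t-\dot f_t|\le Ch\varrho^{-2},\qquad|\tilde g_t-\dot g_t|\le Ch\varrho^{-3}.$$

Equations (14) and (15) further imply

$$\|\varrho^{-3}Y\phi\|^2=\langle\phi|(\mathsf M\varrho^{-6})Y^2+ih(\nabla\varrho^{-6})XY|\phi\rangle\le C(\epsilon^{-2}+h\epsilon^{-7/2})\le C\epsilon^{-2}.$$

The vector $e^{-i(H-E)t/h}(f_t+g_tY)\phi$ thus has a time derivative of norm $O(h/\epsilon)=O(h^{3/8})$. At $t=0$ it equals $Z\phi+O(h^\infty)$. Consequently,

$$e^{iHt/h}Ze^{-iHt/h}\phi=(f_t+g_tY)\phi+O\big((1+t)h^{3/8}\big).\tag{B2}$$

By (B1), $f_t$ and $g_t$ differ from their bounded values at $z_0$ by at most $C|z-z_0|+C\epsilon^{-1/2}(z-z_0)^2$. Equation (20) then gives $(f_t+Yg_t)\psi_0=f_t(z_0)\psi_0+O(\sqrt h)$. Moreover $f_t(z_+)=z_{\rm cl}(t;E)$ and $|z_+-z_0|\le C\sqrt h\ln(1/h)$. Combining this with (B2),

$$\langle\psi_0|e^{iHt/h}Ze^{-iHt/h}|\phi\rangle=z_{\rm cl}(t;E)\,\langle\psi_0|\phi\rangle+O\big((1+t)h^{3/8}\big).\tag{B3}$$

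It remains to sum over the levels. We apply Dirichlet-Neumann bracketing to (10) on cells of length $\sqrt h$. The number of regular levels is then at most $Ch^{-1/2}$ plus $(2\pi h)^{-1}$ times the phase-space area of the shell $|E-1|\le C\sqrt h\ln(1/h)$. Since the period is $O(\ln(1/\epsilon))$, this number is $O(h^{-1/2}\ln^2(1/h))$. By the Cauchy-Schwarz inequality,

$$\sum_{E\ \rm regular}|\langle\phi_E|\psi_0\rangle|\le Ch^{-1/4}\ln(1/h).$$

Multiplying (B3) by $\langle\phi_E|\psi_0\rangle$ and summing gives an error $O((1+t)h^{1/8}\ln(1/h))$. The remaining part of $\psi_0$ has norm $O(h^{1/16})$ by Appendix A. Since $\|Z\|\le1$, Eq. (33) follows.
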